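\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Ribe theorem for $X^{**}/X$ and the square of James' space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that James' space $J$ is not uniformly homeomorphic to $J\oplus J$. More generally, if a Banach space $X$ with the alternating Banach-Saks property coarse Lipschitz embeds into a quasi-reflexive space $Y$, then $X^{**}/X$ embeds linearly into $Y^{**}/Y$, with controlled distortion. We also prove a version of Ribe's rigidity theorem for infinite dimensional, super-reflexive quotients $Y^{**}/Y$, when $X$ has sufficiently large asymptotic equal norm type. Finally, we use this version to distinguish a continuum of James sums up to uniform homeomorphism.
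\end{abstract}

\maketitle

\section{Introduction}

One of the classical examples of Banach space theory is James' space $J$, which has codimension one in its bidual \cite{James}. A Banach space $X$ is called \emph{quasi-reflexive of order} $n$ if $\dim X^{**}/X=n<\infty$. Bessaga and Pe\l czy\'nski \cite{BP} used this invariant to answer a question of Banach: $J$ is not isomorphic to its square. Dieudonn\'e \cite{Dieudonne} used it to show that $J$ has no complex structure. Since quasi-reflexive spaces have the Radon-Nikod\'ym property, differentiation shows that $J\oplus J$ does not bi-Lipschitz embed into $J$ either.

The situation is different for uniform homeomorphisms and coarse Lipschitz embeddings. Ribe \cite{Ribe1} proved that these maps preserve finite dimensional subspaces up to a constant. He also found a reflexive space $R$ which is uniformly homeomorphic to $R\oplus \ell_1$ \cite{Ribe2}, so they need not preserve $X^{**}/X$. Under asymptotic hypotheses, order zero is known to be preserved. Kalton \cite{Kalton} showed that a space with the alternating Banach-Saks property which coarsely embeds into a reflexive space is reflexive. Baudier, Kalton, and Lancien \cite{BKL} showed that a space which coarse Lipschitz embeds into a reflexive, asymptotically uniformly smooth (AUS) space is reflexive. We refer to \cite{BL} for an account of this subject.

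It is natural to ask whether positive orders are preserved as well. The invariants which have been developed for quasi-reflexive spaces do not detect the order. Ribe's theorem gives no information, because $c_0$ is finitely representable in $J$ \cite{GJ}. Lancien and Raja \cite{LR} and Causey \cite{Causey} extended the concentration inequality of Kalton and Randrianarivony \cite{KR} to quasi-reflexive spaces. This inequality holds in every power $J^n$, and by a result of Fovelle \cite{Fovelle} it even holds in $\ell_2(J)$. Netillard \cite{Netillard} distinguished James spaces with different exponents, and the obstruction of Lancien, Petitjean, and Proch\'azka \cite{LPP} applies equally to all powers of $J$. To our knowledge, it has remained open whether $J$ and $J\oplus J$ are uniformly homeomorphic. Our main result settles this and the corresponding question for every order.

\begin{theorem}\label{order}
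Suppose that $X$ coarse Lipschitz embeds with distortion $\lambda$ into a quasi-reflexive space $Y$. Assume that $X$ has the alternating Banach-Saks property, or that one of $X,Y$ has an equivalent AUS norm. Then $X^{**}/X$ is $8\lambda$-isomorphic to a subspace of $Y^{**}/Y$. In particular,
$$\dim X^{**}/X\leqslant \dim Y^{**}/Y.$$
\end{theorem}

From this we obtain nonlinear forms of the theorems of Bessaga and Pe\l czy\'nski and of Dieudonn\'e.

\begin{theorem}\label{james}
The space $J^n$ coarse Lipschitz embeds into $J^m$ if and only if $n\leqslant m$. Every Banach space which is uniformly homeomorphic or coarsely equivalent to $J^n$ is quasi-reflexive of order $n$. In particular, $J$ is not uniformly homeomorphic to the square of any Banach space, nor to any complex Banach space.
\end{theorem}

Our method also applies when $Y^{**}/Y$ is infinite dimensional. Below, $\textsf{N}_p$ is the class of spaces with asymptotic equal norm type $p$, introduced in \cite{Causey}.

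\begin{theorem}\label{ribe}
Let $2\leqslant q<p\leqslant\infty$. Suppose that $X\in \textsf{\emph{N}}_p$ and that $Y^{**}/Y$ is super-reflexive and has cotype $q$. If $X$ coarse Lipschitz embeds into $Y$ with distortion $\lambda$, then for every $\ee>0$, every finite dimensional subspace of $X^{**}/X$ is $(8\lambda+\ee)$-isomorphic to a subspace of $Y^{**}/Y$.
\end{theorem}

The starting point is the proof of the concentration inequality in \cite[Section 5]{Causey}, which builds on \cite{LR}. There one takes iterated weak$^*$-limits of a $Y$-valued function of $k$ variables and follows their classes in $Y^{**}/Y$. These classes are stabilized and then made to cancel. We keep them instead, and regard them as a path in $Y^{**}/Y$. A coarse Lipschitz embedding then sends paths in $X^{**}/X$ to paths in $Y^{**}/Y$. By extending a duality argument of Kalton \cite{Kalton}, we show that the image path must move whenever the original path does. By a differentiation argument, in which equal norm estimates bound the oscillation of the derivative, we show that somewhere the image path is almost a linear function of the original one. This linear function is the required embedding. We conclude with examples to which Theorem \ref{ribe} applies.

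\section{Definitions}

\subsection{Embeddings and asymptotic properties}

All Banach spaces are real, and $Q_X:X^{**}\to X^{**}/X$ denotes the quotient map. A map $f:X\to Y$ is a \emph{coarse Lipschitz embedding with distortion} $\lambda=C/c$ if $0<c\leqslant C$ and there exists $b\geqslant 0$ such that
\begin{equation}\label{cl}
c\|x-x'\|-b\leqslant \|f(x)-f(x')\|\leqslant C\|x-x'\|+b\qquad (x,x'\in X).
\end{equation}
If two Banach spaces are uniformly homeomorphic or coarsely equivalent, then each coarse Lipschitz embeds into the other (see \cite{BL,BenLin}).

For $l\in\nn$, consider the following game with $l$ rounds. In round $j$, Player I chooses a weak neighborhood $U_j$ of $0$ in $X$, and Player II chooses $x_j\in U_j\cap B_X$. For $1<p\leqslant\infty$, we write $X\in\textsf{N}_p$ if there exists $\kappa$ such that for every $l$, Player I has a strategy which ensures that $\|\sum_{j=1}^l x_j\|\leqslant \kappa l^{1/p}$ (see \cite{Causey,CFL}). A space with an equivalent AUS norm has an equivalent norm which is $p$-AUS for some $p>1$ \cite{KOS,Raja}, and therefore lies in $\textsf{N}_p$ \cite{Causey}.

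We use the \emph{alternating Banach-Saks property} in the following equivalent form, due to Beauzamy \cite{Beauzamy}: there do not exist $\theta>0$ and a bounded sequence $(z_n)$ in $X$ such that $\|\sum_{i=1}^l t_iz_{n_i}\|\geqslant\theta\sum_{i=1}^l|t_i|$ for all $l\leqslant n_1<\ldots<n_l$ and all scalars $t_i$.

For $1\leqslant q<\infty$, we say a Banach space $F$ has the $q$-\emph{Orlicz property} if there exists $\kappa$ such that for all $l\in\nn$ and $y_1,\ldots,y_l\in F$,
$$\Bigl(\sum_{s=1}^l\|y_s\|^q\Bigr)^{1/q}\leqslant \kappa\max_{\pm}\Bigl\|\sum_{s=1}^l\pm y_s\Bigr\|.$$
Spaces of cotype $q$ have this property, and finite dimensional spaces have it with $q=1$. It passes to ultrapowers.

\subsection{Iterated limits and words}

Let $\uu$ be an ultrafilter on a set $D$. Every limit in a variable from $D$ will be taken along $\uu$. For a bounded function $\varphi$ on $D^k$, we write
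$$\lim \varphi=\lim_{d_1}\ldots\lim_{d_k}\varphi(d_1,\ldots,d_k).$$
This is the limit along an ultrafilter on $D^k$, whose members we call \emph{large}. Inserting a variable on which $\varphi$ does not depend leaves the limit unchanged.

Fix a finite dimensional subspace $E$ of $X^{**}$. We recall the principle of local reflexivity. For finite dimensional subspaces $E'\subset X^{**}$ and $H\subset X^*$ and for $\ee>0$, there is an operator $\pi:E'\to X$ with $\|\pi\|\leqslant 1+\ee$ which is the identity on $E'\cap X$ and satisfies $x^*(\pi v)=v(x^*)$ for $v\in E'$ and $x^*\in H$. Let $D$ be the directed set of triples $(E',H,\ee)$ with $E\subset E'$ and $\ee<1$, and let $\uu$ refine its order filter. We obtain operators $\pi_d:E\to X$, $d\in D$, with $\|\pi_d\|\leqslant 2$ and
\begin{equation}\label{plr}
\text{weak}^*\text{-}\lim_d\pi_dv=v,\qquad \lim_d\|\pi_dv-x\|\leqslant\|v-x\|\qquad(v\in E,\ x\in X).
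\end{equation}

A \emph{word} is a finite sequence $a=(a_1,\ldots,a_k)$ in $E$, and the $a_i$ are its \emph{letters}. We denote concatenation by juxtaposition. We let $v^j$ denote the word consisting of $j$ copies of $v$, and we let $a^{(N)}=a_1^N\ldots a_k^N$. Words of equal length are added letter by letter. Define
$$h_a(d_1,\ldots,d_k)=\sum_{i=1}^k\pi_{d_i}a_i,\qquad [a]=\lim\|h_a\|.$$

\begin{proposition}\label{words}
The function $[\cdot]$ is a seminorm on each $E^k$, and it is unchanged by inserting zero letters. Moreover,
\begin{enumerate}[(i)]
\item $[a]\leqslant\sum_i\|a_i\|$ and $[(v,-v)]\leqslant 2\|Q_Xv\|$,
\item $[a]\geqslant\|Q_X\sum_{i>j}a_i\|$ for each $0\leqslant j<k$,
\item $[a^{(N)}]\leqslant N[a]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first sentence is clear, and $(i)$ follows from \eqref{plr}. For fixed $d_1,\ldots,d_j$, the iterated weak$^*$-limit of $h_a$ in the remaining variables lies in $X+\sum_{i>j}a_i$. Thus $(ii)$ follows from weak$^*$ lower semicontinuity of the norm. Finally, $a^{(N)}$ is a sum of $N$ words, each obtained from $a$ by inserting zeros.
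\end{proof}

For $v\in E$ and $l\in\nn$, we let
$$\phi_v(l)=\max\bigl\{[(t_1v,-t_1v,\ldots,t_lv,-t_lv)]:|t_1|,\ldots,|t_l|\leqslant 1\bigr\}.$$
This is a non-decreasing function of $l$.

\section{Discussion of the hypotheses}

The asymptotic hypotheses in our theorems will be used only through the growth of $\phi_v$. The proof of $(ii)$ below is a standard spreading model argument, going back to Brunel and Sucheston \cite{BS}.

\begin{proposition}\label{growth}
Let $v\in E$.
\begin{enumerate}[(i)]
\item If $X\in\textsf{\emph{N}}_p$, then $\phi_v(l)=O(l^{1/p})$.
\item If $X$ has the alternating Banach-Saks property, then $\phi_v(l)=o(l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ We may assume $\|v\|\leqslant 1/4$. Fix $t_1,\ldots,t_l\in[-1,1]$. By \eqref{plr}, for any weak neighborhood $U$ of $0$, the set of $(d,d')$ with $t_j(\pi_dv-\pi_{d'}v)\in U\cap B_X$ is large. Therefore, for a large set of $(d_1,\ldots,d_{2l})$, the vectors $x_j=t_j(\pi_{d_{2j-1}}v-\pi_{d_{2j}}v)$ are legal replies to the strategy of Player I. This gives $\phi_v(l)\leqslant\kappa l^{1/p}$.

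$(ii)$ Let $\nu(t)=[(t_1v,-t_1v,\ldots,t_lv,-t_lv)]$. This is a seminorm on $c_{00}$ which is unchanged by inserting zeros. Replacing one coordinate $t_j$ by $0$ does not increase $\nu$. To see this, replace the pair $(t_jv,-t_jv)$ by $0^{s-1}(t_jv,-t_jv)0^{M-s}$ and average over $1\leqslant s\leqslant M$. In the average, the only non-zero letters of this block are $\pm t_jv/M$, and we let $M\to\infty$. By convexity, $\nu(t')\leqslant\nu(t)$ whenever $0\leqslant t'\leqslant t$. Hence $\phi_v(l)\leqslant 2\nu(1^l)$.

Suppose that $\theta=\limsup_l\nu(1^l)/l>0$. If $t\geqslant 0$ has length $l$, the sum of $M\geqslant l$ consecutive shifts of $t$ has $M-l+1$ coordinates equal to $\sum_jt_j$. Thus $M\nu(t)\geqslant \nu(1^{M-l+1})\sum_jt_j$, and so $\nu(t)\geqslant\theta\sum_jt_j$. Separating positive and negative parts, we obtain $\nu(t)\geqslant\frac\theta2\sum_j|t_j|$ for every $t$. By compactness of the sphere of $\ell_1^l$, the set $A_l$ of those $(d_1,\ldots,d_{2l})$ such that
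$$\Bigl\|\sum_{j=1}^lt_j(\pi_{d_{2j-1}}v-\pi_{d_{2j}}v)\Bigr\|\geqslant\frac\theta4\sum_{j=1}^l|t_j|\quad\text{for all }t\in\mathbb{R}^l$$
is large. As in the ultrafilter proof of Ramsey's theorem, we recursively choose $(d_n)_{n=1}^\infty$ such that $(d_{n_1},\ldots,d_{n_{2l}})\in A_l$ whenever $l\leqslant n_1<\ldots<n_{2l}$. This is possible because each step imposes finitely many conditions, each of which defines a member of $\uu$. The sequence $z_n=\pi_{d_{2n-1}}v-\pi_{d_{2n}}v$ now contradicts the alternating Banach-Saks property.
\end{proof}

\begin{corollary}\label{small}
Under the hypotheses of Theorem \ref{order}, $\phi_v(l)=o(l)$ for every $v\in E$.
\end{corollary}

\begin{proof}
If $X$ has an equivalent AUS norm, we apply Proposition \ref{growth}$(i)$. By \cite[Proposition 3.2]{LR}, a space which coarse Lipschitz embeds into a quasi-reflexive AUS space has the alternating Banach-Saks property. Thus Proposition \ref{growth}$(ii)$ covers the other two cases.
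\end{proof}

\section{The quotient $Y^{**}/Y$}

Throughout this section, $F=Y^{**}/Y$ is assumed to be reflexive. For a bounded function $g:D^k\to Y$ and $0\leqslant j\leqslant k$, define $g_j:D^j\to Y^{**}$ and $\gamma_j(g)\in F$ by
$$g_j=\text{weak}^*\text{-}\lim_{d_{j+1}}\ldots\lim_{d_k}g,\qquad \gamma_j(g)=\text{weak-}\lim_{d_1}\ldots\lim_{d_j}Q_Yg_j.$$
We call $(\gamma_j(g))_{j=0}^k$ the \emph{trace} of $g$. Note that $g_k=g$, so $\gamma_k(g)=0$. The vectors $g_0$ and $\gamma_j(g)$ depend linearly on $g$ and have norm at most $\lim\|g\|$. We also define
$$\Delta(g)=\lim_{d_1}\lim_{e_1}\ldots\lim_{d_k}\lim_{e_k}\|g(d_1,\ldots,d_k)-g(e_1,\ldots,e_k)\|.$$

When $F=\{0\}$, the next inequality is the one behind Kalton's property $\mathcal{Q}$ \cite{Kalton}. We follow his use of norming functionals, and compute the error which arises when $Y$ is not reflexive.

\begin{proposition}\label{trace}
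For every bounded $g:D^k\to Y$,
$$\lim\|g\|\leqslant\|g_0\|+\Delta(g)+2\sum_{j=1}^k\|\gamma_j(g)-\gamma_{j-1}(g)\|.$$
\end{proposition}

\begin{proof}
Write $\gamma_j=\gamma_j(g)$. For $e\in D^k$, choose $g^*(e)\in B_{Y^*}$ with $\langle g(e),g^*(e)\rangle=\|g(e)\|$. Let $g_j^*:D^j\to B_{Y^*}$ be the iterated $\sigma(Y^*,Y)$-limit of $g^*$ in its last $k-j$ variables. For $1\leqslant j\leqslant k$, let $\eta_j(e_1,\ldots,e_{j-1})$ be the $\sigma(Y^{***},Y^{**})$-limit of $g_j^*-g_{j-1}^*$ in the variable $e_j$. This functional vanishes on $Y$, so we may regard it as a member of $F^*$. That is,
\begin{equation}\label{eta}
\lim_{e_j}\langle y^{**},g_j^*-g_{j-1}^*\rangle=\langle Q_Yy^{**},\eta_j\rangle\qquad(y^{**}\in Y^{**}).
\end{equation}
Let $\bar\eta_j\in F^*$ be the iterated weak limit of $\eta_j$, and let $\zeta_j=\bar\eta_1+\ldots+\bar\eta_j$. Taking limits in \eqref{eta} and summing, we find that
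$$\langle Q_Yy^{**},\zeta_j\rangle=\lim\langle y^{**},g_j^*-g_0^*\rangle\leqslant 2\|y^{**}\|.$$
Therefore $\|\zeta_j\|\leqslant 2$.

Now let
$$P_j=\lim_{d_1}\lim_{e_1}\ldots\lim_{d_j}\lim_{e_j}\langle g_j(d_1,\ldots,d_j),g_j^*(e_1,\ldots,e_j)\rangle.$$
By \eqref{eta},
$$\lim_{d_j}\lim_{e_j}\langle g_j,g_j^*\rangle=\langle g_{j-1},g_{j-1}^*\rangle+\lim_{d_j}\langle Q_Yg_j,\eta_j\rangle.$$
In the pairing $\langle Q_Yg_j,\eta_j\rangle$, each variable occurs in only one of the two factors. Since $F$ is reflexive, each successive limit may be taken weakly inside that factor. Hence $P_j=P_{j-1}+\langle\gamma_j,\bar\eta_j\rangle$. Summing by parts and using $\gamma_k=0$, we obtain
$$P_k=\langle g_0,g_0^*\rangle+\sum_{j=1}^{k-1}\langle\gamma_j-\gamma_{j+1},\zeta_j\rangle\leqslant\|g_0\|+2\sum_{j=1}^k\|\gamma_j-\gamma_{j-1}\|.$$
Finally, $\|g(e)\|\leqslant\langle g(d),g^*(e)\rangle+\|g(d)-g(e)\|$ for all $d,e\in D^k$, so $\lim\|g\|\leqslant P_k+\Delta(g)$.
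\end{proof}

Our second tool is an affine approximation lemma, in which the approximation takes place in newly appended variables. The idea of working near an almost extremal derivative comes from the theory of affine approximation and almost Fr\'echet differentiability; see \cite{BJLPS,JLPS}. We use the fact that a Lipschitz map from a finite dimensional space into a reflexive space is differentiable almost everywhere and satisfies the fundamental theorem of calculus along lines \cite[Chapters 5 and 6]{BenLin}.

\begin{lemma}\label{affine}
Let $G$ be a finite dimensional normed space and let $Z$ be super-reflexive. Suppose that $w:\bigcup_kG^k\to Z$ has the following properties.
\begin{enumerate}[(a)]
\item $w(z_1,\ldots,z_k,0)=w(z_1,\ldots,z_k)$.
\item There exists $C$ such that $\|w(z)-w(z')\|\leqslant C\sum_i\|z_i-z_i'\|$ for all $k$ and all $z,z'\in G^k$.
\item There exists a function $\psi$ with $\psi(l)=o(l)$ such that, whenever $w|_{G^k}$ is differentiable at a point, its partial derivatives $T_1,\ldots,T_k:G\to Z$ at that point satisfy
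$$\sum_{s=1}^l\|T_{i_s}-T_{i_{s-1}}\|\leqslant\psi(l)\qquad(1\leqslant i_0<\ldots<i_l\leqslant k).$$
\end{enumerate}
Then for any $K\in\nn$ and $\ee>0$, there exist $k\in\nn$, $z\in G^k$, $r>0$, and an operator $A:G\to Z$ such that
$$\Bigl\|w(z,ry_1,\ldots,ry_K)-w(z)-rA\sum_{i=1}^Ky_i\Bigr\|\leqslant\ee r\qquad(y_1,\ldots,y_K\in B_G).$$
\end{lemma}

\begin{proof}
After enlarging $B_G$, we may assume that it is a cube. The space of operators from $G$ to $Z$ is isomorphic to a finite power of $Z$, so it has an equivalent uniformly convex norm $|\cdot|$ by Enflo's theorem \cite{Enflo}. By $(b)$, we may scale this norm so that every partial derivative satisfies $|T_i|\leqslant 1/4$. For two such operators,
\begin{equation}\label{square}
\bigl||T_i|^2-|T_j|^2\bigr|\leqslant\tfrac12|T_i-T_j|.
\end{equation}

Fix $\eta>0$. We first choose $0<\delta\leqslant\eta$ such that every Bochner integrable random operator $V$ with $|V|\leqslant 1$ satisfies
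\begin{equation}\label{uc}
\E|V|^2-|\E V|^2\leqslant\delta\quad\Longrightarrow\quad\E|V-\E V|\leqslant\eta.
\end{equation}
To see that this is possible, note that $\frac12|V|^2+\frac12|\E V|^2-|\frac12(V+\E V)|^2$ is non-negative and, by Jensen's inequality, has expectation at most $\delta/2$. By uniform convexity, it is bounded below by a positive number depending only on $\eta$ and $|\cdot|$ wherever $|V-\E V|\geqslant\eta/2$.

Let $\Sigma$ be the supremum of
\begin{equation}\label{functional}
\sum_{s=1}^l\bigl(|T_{i_s}-T_{i_{s-1}}|-\eta\bigr)+|T_{i_l}|^2
\end{equation}
over all $k$, all points of differentiability of $w|_{G^k}$, all $l\geqslant 0$, and all $1\leqslant i_0<\ldots<i_l\leqslant k$. By $(c)$, $\Sigma<\infty$. Choose $k$, a point $z^0\in G^k$ with partial derivatives $T_i^0$, and indices $i_0<\ldots<i_l$ for which \eqref{functional} exceeds $\Sigma-\delta$. Let $n=i_l$. For these fixed indices, let $\Lambda(T)$ denote the sum over $s$ in \eqref{functional}. It is a continuous, convex function of $T=(T_i)_i$.

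For $R,r>0$, give the box $(z^0+RB_G^k)\times rB_G^K\subset G^{k+K}$ its normalized Lebesgue measure. From now on, $T_1,\ldots,T_{k+K}$ are the partial derivatives of $w|_{G^{k+K}}$, regarded as random operators on this box. By $(a)$, $(b)$, and differentiability at $z^0$, we have
$$w(z,y)=w(z^0)+\sum_{i=1}^kT_i^0(z_i-z_i^0)+o(R)+O(r)$$
uniformly on the box. The mean of a derivative in one of the coordinate directions of $G^k$ equals $1/2R$ times the difference between the means of $w$ on two opposite faces. It follows that $\E T_i\to T_i^0$ for each $i\leqslant k$, as $R\to0$ and $r/R\to0$. We may therefore fix $R$ and $r$ such that
\begin{equation}\label{near}
\Lambda(\E T)+|\E T_n|^2>\Sigma-\delta.
\end{equation}

By the definition of $\Sigma$, $\Lambda(T)+|T_n|^2\leqslant\Sigma$ almost everywhere. Taking expectations and using Jensen's inequality and \eqref{near}, we obtain $\E|T_n|^2-|\E T_n|^2\leqslant\delta$. With $A=\E T_n$, \eqref{uc} gives $\E|T_n-A|\leqslant\eta$.

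Next, for $k<i\leqslant k+K$, we append $i$ to the list of indices. By \eqref{square},
$$\Sigma\geqslant\Lambda(T)+|T_i-T_n|-\eta+|T_i|^2\geqslant\Lambda(T)+|T_n|^2+\tfrac12|T_i-T_n|-\eta$$
almost everywhere. Taking expectations as before gives $\E|T_i-T_n|\leqslant2(\eta+\delta)\leqslant4\eta$. Hence $\E\sum_{i>k}|T_i-A|\leqslant5K\eta$.

By Fubini's theorem, there exists $z$ such that $w$ is differentiable at $(z,y)$ for almost every $y\in rB_G^K$, and the mean over $y$ of $\sum_{i>k}|T_i-A|$ is at most $5K\eta$. Define
$$\varphi(y)=r^{-1}\bigl(w(z,ry)-w(z)\bigr)-A\sum_{i=1}^Ky_i\qquad(y\in B_G^K).$$
For each $z^*\in B_{Z^*}$, the real function $z^*\circ\varphi$ vanishes at $0$, has Lipschitz constant bounded independently of $\eta$, and has gradient of $L_1$ norm $O(\eta)$. If $\eta$ is small enough, every real function on $B_G^K$ with these three properties is bounded by $\ee$. Otherwise, the Arzel\`a-Ascoli theorem would produce a non-zero Lipschitz function on $B_G^K$ which vanishes at $0$ and has zero distributional gradient. Thus $\|\varphi\|\leqslant\ee$ on $B_G^K$ for small $\eta$.
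\end{proof}

Now fix $f:X\to Y$ satisfying \eqref{cl}, and fix $E$ and $(\pi_d)$ as in Section 2. For words $\alpha,\beta$, where $\alpha$ has length $j$, define
$$U(\alpha\,|\,\beta)=\gamma_j(f\circ h_{\alpha\beta})\in F.$$
Inserting a zero letter only introduces a variable on which nothing depends. Therefore it changes neither $U(\alpha\,|\,\beta)$ nor $(f\circ h_{\alpha\beta})_0$. If $\alpha,\alpha'$ have the same length and $\beta,\beta'$ have the same length, then by \eqref{cl},
\begin{equation}\label{Ulip}
\|U(\alpha\,|\,\beta)-U(\alpha'\,|\,\beta')\|\leqslant C[\alpha\beta-\alpha'\beta']+b.
\end{equation}
For a word $\mu$ of length $j$, we apply this to $(\alpha\mu\,|\,0^j\beta)$ and $(\alpha0^j\,|\,\mu\beta)$. Proposition \ref{words}$(i)$ then gives
\begin{equation}\label{cut}
\|U(\alpha\mu\,|\,\beta)-U(\alpha\,|\,\mu\beta)\|\leqslant2C\sum_i\|Q_X\mu_i\|+b.
\end{equation}

As in the proof of Ribe's theorem by Heinrich and Mankiewicz \cite{HM}, we remove the constant $b$ by passing to an ultrapower. Let $\vv$ be a free ultrafilter on $\nn$, let $Z=F_\vv$, and define
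$$u(\alpha\,|\,\beta)=\bigl(N^{-1}U(\alpha^{(N)}\,|\,\beta^{(N)})\bigr)_{N\in\nn}\in Z.$$
Since $U$ vanishes on zero words, \eqref{Ulip} and Proposition \ref{words}$(iii)$ show that this sequence is bounded. The function $u$ is unchanged by inserting zero letters, and it satisfies \eqref{Ulip} and \eqref{cut} with $b=0$.

\begin{theorem}\label{main}
Let $1\leqslant q<\infty$. Suppose that $F$ is super-reflexive and has the $q$-Orlicz property, and that $\phi_v(l)=o(l^{1/q})$ for every $v\in E$. Then for every $\ee>0$, there exists an operator $L:E\to Z$ such that
$$\frac c4\|Q_Xv\|-\ee\leqslant\|Lv\|\leqslant2C\|Q_Xv\|+\ee\qquad(v\in B_E).$$
\end{theorem}

\begin{proof}
The space $Z$ is super-reflexive and has the $q$-Orlicz property, say with constant $\kappa$. Let $G=E\oplus_\infty E$ and define
$$w\bigl((a_1,a_1'),\ldots,(a_k,a_k')\bigr)=u(a_1,\ldots,a_k\,|\,a_k',\ldots,a_1').$$
This function has properties $(a)$ and $(b)$ of Lemma \ref{affine}. To check $(c)$, let $T_1,\ldots,T_k$ be the partial derivatives at some point, and let $i_0<\ldots<i_l$. Let $y$ be $(v,0)$ or $(0,v)$ for some $v\in E$, and let $t_1,\ldots,t_l$ be signs. The vector $\sum_{s\text{ odd}}t_s(T_{i_s}-T_{i_{s-1}})y$ is a directional derivative of $u$. After deleting zeros, the direction is a word consisting of at most $l$ consecutive pairs $\pm(v,-v)$. By \eqref{Ulip} for $u$, this vector has norm at most $C\phi_v(l)$. The same holds for the sum over even $s$. By H\"older's inequality and the $q$-Orlicz property,
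$$\sum_{s=1}^l\|(T_{i_s}-T_{i_{s-1}})y\|\leqslant2\kappa Cl^{1-1/q}\phi_v(l)=o(l).$$
Summing over a basis of $G$ consisting of such vectors $y$ gives $(c)$.

Fix $m\in\nn$, and apply Lemma \ref{affine} with $K=m^2$ and with error $1$. Write $w(z)=u(\alpha\,|\,\beta)$ for the resulting point $z$. Let $r$ and $A$ be as in the lemma, and define $Lv=A(v,-v)$. We will show that $L$ has the required property when $m$ is large.

Fix $v\in B_E$, and for $0\leqslant i\leqslant K$ let
$$\tau_i=u\bigl(\alpha(rv)^i\,|\,(rv)^{K-i}\beta\bigr).$$
In the conclusion of the lemma, take $i$ of the vectors $y_s$ equal to $(v,0)$ and the others equal to $(0,v)$. Comparing two values of $i$, we obtain
\begin{equation}\label{linear}
\|\tau_i-\tau_{i'}-(i-i')rLv\|\leqslant2r\qquad(0\leqslant i,i'\leqslant K).
\end{equation}
By \eqref{cut} for $u$, $\|\tau_K-\tau_0\|\leqslant2CKr\|Q_Xv\|$. Hence
\begin{equation}\label{upper}
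\|Lv\|\leqslant2C\|Q_Xv\|+2/K.
\end{equation}

We turn to the lower estimate. For $N\in\nn$, let $M=KN$ and $S=mN$. For $0\leqslant s\leqslant2M$, define
$$\sigma_s=\alpha^{(N)}\,0^s\,(rv)^M\,0^{2M-s}\,\beta^{(N)},\qquad f_s=f\circ h_{\sigma_s}.$$
All the words $\sigma_s$ have the same length, and they differ only in the positions of zero letters. We will apply Proposition \ref{trace} to
$$g=\frac1S\sum_{s=0}^{S-1}(f_s-f_{s+M}).$$
Since $(f_s)_0$ does not depend on $s$, we have $g_0=0$.

The word $\sigma_s-\sigma_{s'}$ has at most $2|s-s'|$ non-zero letters, each equal to $\pm rv$. Thus $[\sigma_s-\sigma_{s'}]\leqslant2r|s-s'|$. On the other hand, $[\sigma_0-\sigma_M]\geqslant Mr\|Q_Xv\|$ by Proposition \ref{words}$(ii)$. Comparing $g$ with $f_0-f_M$ and using \eqref{cl}, we obtain
\begin{equation}\label{big}
\lim\|g\|\geqslant cMr\|Q_Xv\|-4CSr-3b.
\end{equation}

Next we estimate $\Delta(g)$. If $\sigma_s=(a_1,a_2,\ldots)$, then $\Delta(f_s)\leqslant C[(a_1,-a_1,a_2,-a_2,\ldots)]+b$. Apart from the inserted zeros, $\sigma_s$ consists of one run of $N$ equal letters for each letter $x$ of the fixed word $\alpha(rv)^K\beta$. Such a run contributes at most $\phi_x(N)$ to the seminorm, and $\phi_x(N)=o(N)$. Therefore
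\begin{equation}\label{interlace}
\Delta(g)\leqslant2\max_s\Delta(f_s)=o(N)\qquad(N\to\infty).
\end{equation}

It remains to estimate the trace of $g$. For $0\leqslant j\leqslant M$, let
$$\theta(j)=U\bigl(\alpha^{(N)}(rv)^j\,|\,(rv)^{M-j}\beta^{(N)}\bigr).$$
Let $\theta(j)=\theta(0)$ for $j<0$ and $\theta(j)=\theta(M)$ for $j>M$, and let $\bar\theta(j)=S^{-1}\sum_{s=0}^{S-1}\theta(j-s)$. Denote the length of $\alpha^{(N)}$ by $n$. For $i\leqslant n$ and for $i\geqslant n+3M$, $\gamma_i(f_s)$ does not depend on $s$, so $\gamma_i(g)=0$. For $0\leqslant j\leqslant3M$, we have $\gamma_{n+j}(f_s)=\theta(j-s)$, so $\gamma_{n+j}(g)=\bar\theta(j)-\bar\theta(j-M)$. Consequently,
\begin{equation}\label{variation}
\sum_i\|\gamma_i(g)-\gamma_{i-1}(g)\|\leqslant2\sum_{j\in\mathbb{Z}}\|\bar\theta(j)-\bar\theta(j-1)\|=\frac2S\sum_{0<j<M+S}\|\theta(j)-\theta(j-S)\|.
\end{equation}

The sequence $(N^{-1}\theta(iN))_N$ represents $\tau_i$. By \eqref{linear}, for all $N$ in some member of $\vv$,
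$$\|\theta(iN)-\theta(i'N)\|\leqslant Nr(m\|Lv\|+5)\quad\text{whenever }0\leqslant i'\leqslant i\leqslant K\text{ and }i-i'\leqslant m.$$
Given $j$, replace each of $j$ and $j-S$ by the nearest point of $[0,M]$, and then round down to a multiple of $N$. The resulting multiples $iN$ and $i'N$ satisfy $0\leqslant i-i'\leqslant m$. By \eqref{cut}, each rounding changes $\theta$ by at most $2CNr+b$. Hence, for these $N$ and all $j$,
$$\|\theta(j)-\theta(j-S)\|\leqslant Nr(m\|Lv\|+5+4C)+2b.$$
Since $(M+S)/S=m+1$, Proposition \ref{trace} together with \eqref{big}, \eqref{interlace}, and \eqref{variation} yields
$$cm^2Nr\|Q_Xv\|\leqslant4CmNr+4(m+1)Nr(m\|Lv\|+5+4C)+o(N).$$
We divide by $m^2Nr$ and take the limit in $N$ along $\vv$. Since $\|Lv\|\leqslant2C+2$ by \eqref{upper}, we arrive at
$$c\|Q_Xv\|\leqslant4\|Lv\|+C'/m,$$
where $C'$ depends only on $C$. This and \eqref{upper} prove the theorem when $m$ is sufficiently large.
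\end{proof}

\begin{proof}[Proof of Theorems \ref{order} and \ref{ribe}]
Let $E_0$ be a finite dimensional subspace of $X^{**}/X$, and choose $E\subset X^{**}$ which $Q_X$ maps bijectively onto $E_0$. In the setting of Theorem \ref{order}, the hypotheses of Theorem \ref{main} hold with $q=1$, by Corollary \ref{small}. In the setting of Theorem \ref{ribe}, they hold by Proposition \ref{growth}$(i)$, since $q<p$.

The function $\|Q_Xv\|$ is bounded away from zero on the unit sphere of $E$. Thus for each $\ee>0$, Theorem \ref{main} provides an embedding of $E_0$ into $Z$ with distortion less than $8\lambda+\ee$. Since $Z$ is finitely representable in $F$, the same is true with $F$ in place of $Z$. This proves Theorem \ref{ribe}.

If $F$ is finite dimensional, it follows that $\dim E_0\leqslant\dim F$ for every $E_0$. We may therefore take $E_0=X^{**}/X$, and we let $\ee\to0$ using compactness. This proves Theorem \ref{order}.
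\end{proof}

\section{An application}

We first record the consequence of Theorem \ref{order} for equivalences. Here dimensions take values in $\{0,1,\ldots,\infty\}$.

\begin{corollary}\label{equiv}
Suppose that $X$ and $Y$ are uniformly homeomorphic or coarsely equivalent. If one of them has an equivalent AUS norm, or if both have the alternating Banach-Saks property, then $\dim X^{**}/X=\dim Y^{**}/Y$.
\end{corollary}

\begin{proof}
There is nothing to prove if both dimensions are infinite. The hypotheses are symmetric, so assume that $Y$ is quasi-reflexive. Theorem \ref{order} gives $\dim X^{**}/X\leqslant\dim Y^{**}/Y$. We may then apply the same theorem to an embedding of $Y$ into $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{james}]
The space $J$ has an equivalent AUS norm (see \cite[Section 5]{LPP}), and hence so does $J^n$. Since $J^n$ is quasi-reflexive of order $n$, the first two assertions follow from Theorem \ref{order} and Corollary \ref{equiv}. If $X$ is a square or a complex space, then so is $X^{**}/X$, and its real dimension cannot be one.
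\end{proof}

\section{Distinctness of James sums}

We now give examples for Theorem \ref{ribe}. They are versions of the constructions of James \cite{James2} and Bellenot \cite{Bellenot}; a related construction for finite dimensional quotients appears in \cite[Section 6]{Causey}. Let $1<p<\infty$, and let $F_1\subset F_2\subset\ldots$ be finite dimensional subspaces of a Banach space $F$ with dense union. Let $J_p(F_n)$ be the space of sequences $x=(x_n)$ with $x_n\in F_n$ and $x_n\to0$ for which
$$\|x\|=\sup\Bigl\{\Bigl(\sum_{i=1}^l\|x_{n_i}-x_{n_{i-1}}\|^p\Bigr)^{1/p}:l\in\nn,\ n_0<\ldots<n_l\Bigr\}<\infty.$$

\begin{proposition}\label{sum}
The space $X=J_p(F_n)$ lies in $\textsf{\emph{N}}_p$, and $X^{**}/X$ is isomorphic to $F$.
\end{proposition}

\begin{proof}
The projection $P_n$ onto the first $n$ coordinates is a contraction. For $x\in X$, the $p$-variation of $x$ on $(n,\infty)$ tends to zero, since otherwise we could concatenate arbitrarily many chains of indices with sums bounded below. Hence $P_nx\to x$, and the coordinates form a finite dimensional decomposition of $X$.

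Let $x^1,\ldots,x^l$ be successively supported. Partition $\nn$ into intervals, each containing one of the supports. In any chain of indices, at most two increments enter or leave a given interval. It follows that
$$\Bigl\|\sum_{i=1}^lx^i\Bigr\|^p\leqslant(1+2^p)\sum_{i=1}^l\|x^i\|^p.$$
Since the $P_n$ have finite rank, Player I can force the chosen vectors to be arbitrarily small perturbations of successively supported vectors. Therefore $X\in\textsf{N}_p$.

The same estimate shows that the decomposition is shrinking. Thus $X^{**}$ consists of the sequences $x_n\in F_n$ with $\sup_n\|P_nx\|<\infty$, that is, those with finite $p$-variation. Such sequences converge in $F$, and $x\mapsto\lim_nx_n$ is a bounded operator with kernel $X$. It is onto, because every vector of $F$ is the limit of a sequence $x_n\in F_n$ with summable increments.
\end{proof}

\begin{theorem}
Let $2<p<\infty$ and $1<r,s<p$. If $J_p(\ell_s^n)$ coarse Lipschitz embeds into $J_p(\ell_r^n)$, then $\ell_s$ is crudely finitely representable in $\ell_r$. In particular, no two of the spaces $J_p(\ell_r^n)$, $1<r<p$, are uniformly homeomorphic or coarsely equivalent.
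\end{theorem}

\begin{proof}
The space $\ell_r$ is super-reflexive and has cotype $\max\{r,2\}<p$. The first assertion therefore follows from Theorem \ref{ribe} and Proposition \ref{sum}. If each of $\ell_r$ and $\ell_s$ is crudely finitely representable in the other, then they have the same type and cotype, so $r=s$.
\end{proof}

\begin{rem}\upshape
The asymptotic hypothesis cannot simply be removed from Theorems \ref{order} and \ref{ribe}, because $\ell_1$ coarse Lipschitz embeds into Ribe's reflexive space \cite{Ribe2}. We do not know whether it can be removed from Theorem \ref{order} when $X$ is also assumed to be quasi-reflexive. Nor do we know whether the relation $q<p$ is needed in Theorem \ref{ribe}. Finally, the proof of Theorem \ref{main} gives no control on the scale $r$, so it needs the linear lower bound in \eqref{cl}. This leaves the following question.
\end{rem}

\begin{question}
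Does $J\oplus J$ coarsely embed into $J$?
\end{question}

\end{document}
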